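# SUPERCONDUCTIVITY DEEP IN THE ANDERSON INSULATOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-consistent superconducting ground state of electrons whose Fermi level lies in the region of localized states. The classical theory of this state treats the order parameter as self-averaging, and needs a gap much larger than the level spacing in a localization volume. We solve the opposite limit, that of weak attraction $g$ at fixed disorder, with no assumption on the spatial form of the order parameter.

For the Anderson model in dimension $d\ge2$ we prove that the phase stiffness of a macroscopic sample at $T=0$ obeys $\ln(1/\rho_s)\sim g^{-\kappa/d}$. The upper and lower bounds match up to powers of $\ln(1/g)$. Here $\kappa=1$ for the Gorkov equations, and $\kappa=2$ when the Hartree potential is also determined self-consistently. The typical order parameter obeys the same law, and pairing is concentrated in drops which fill a fraction $g^\kappa$ of the volume.

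All statements concern mean-field theory. Quantum phase fluctuations and Coulomb repulsion are not discussed.

## I. INTRODUCTION

Anderson localization [1] and Cooper pairing lead to opposite ground states. The theory of their coexistence was developed in Refs. [2–4] and reviewed by Sadovskii [5]. It rests on the following statements:

1. If the order parameter is self-averaging, the gap has its BCS value $\Delta_0\sim\exp[-1/gN(E_F)]$ on both sides of the mobility edge. Here $N(E_F)$ is the density of states.
2. The insulator has a superconducting response, proportional to a power of $\Delta_0$, provided that
$$\Delta_0\gg[N(E_F)R_{loc}^d]^{-1},\tag{1.1}$$
where $R_{loc}$ is the localization length.
3. When Eq. (1.1) fails, statistical fluctuations of the order parameter become strong and this theory no longer applies.

At fixed disorder Eq. (1.1) always fails for small $g$. The following is known about this region:

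1. Ma and Lee [3] and Herbut [6] reduced the problem to pairs hopping between localized levels. They argued that rare levels near $E_F$ keep the mean-field state ordered. In a nearest-neighbor model of this kind, Herbut found that the gap on such a level is of second order in the coupling and decays exponentially away from it.
2. Ghosal, Randeria and Trivedi [7] solved the Bogoliubov–de Gennes equations numerically. They found superconducting islands and a small nonzero stiffness, but could not reach weak coupling. They also noted that a level pairs by itself if its energy is of order $g$ and the local Hartree shift is ignored. Seibold *et al.* [8] found that the supercurrent follows percolating paths, as in a resistor network [9].
3. Pseudospin theories describe the pseudogap regime, its stiffness and its destruction by quantum fluctuations [10,11]. The effect of rare configurations on the mean-field $T_c$ is discussed in Ref. [12].

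To our knowledge, the weak-coupling asymptotics of the stiffness has not been derived from the self-consistent lattice equations. We derive it here. Up to powers of $\ln(1/g)$, our results are:

1. The stiffness obeys $\ln(1/\rho_s)\sim g^{-1/d}$ in the BCS model of Ref. [5].
2. It obeys $\ln(1/\rho_s)\sim g^{-2/d}$ in the Hartree–Fock–Bogoliubov (HFB) model of Refs. [7,8].
3. The typical order parameter obeys the same laws, and its relative variance is at least $g^{-1}$ and $g^{-2}$, respectively.

A power of $\Delta_0$ would give $\ln(1/\rho_s)\propto1/g$. For bulk systems the mean-field stiffness is therefore much larger than any power of the BCS gap.

The qualitative picture is simple. Without the Hartree term, a localized level pairs if it lies within about $g$ of $E_F$. The Hartree term cancels this effect in first order and leaves a window of width $g^2$. The paired drops are thus a distance $g^{-\kappa/d}$ apart, and their exponentially weak couplings percolate as in hopping conduction [13].

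Two obstacles separate this picture from a proof. The Hartree potential is a nonlocal function of the disorder, so localization theorems do not apply to the self-consistent Hamiltonian. Also, a level might fill by a first-order jump and never pair. We overcome both by comparing two self-consistent states through their stability against pairing.

We first formulate the model and the result, and then establish this comparison. After that we derive the upper and lower bounds in turn. Estimates for the noninteracting problem are collected in the Appendix.

## II. SELF-CONSISTENT STATE OF A DISORDERED SUPERCONDUCTOR

### A. Model and Main Result

Consider the cube $\Lambda=\{1,\dots,L\}^d$, $d\ge2$, with open boundaries and the Hamiltonian
$$(h\psi)_x=-\sum_{y\sim x}\psi_y+V_x\psi_x ,\tag{2.1}$$
where $y\sim x$ denotes nearest neighbors. Energies are counted from the Fermi level. The $V_x$ are independent and uniform on an interval $[v_-,v_+]$, and $\langle\cdots\rangle$ is the average over them. Distances are taken in the maximum norm, and $h_B$ is the restriction of $h$ to a set $B$.

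We make two assumptions. First, the Fermi level lies inside the spectrum:
$$v_-<2d,\qquad v_+>-2d .\tag{2.2}$$
Second, it lies in the localized region. That is, for some $0<s<1$, all cubes $B$ and all real $\omega$,
$$\big\langle|(h_B-i\omega)^{-1}_{xy}|^s\big\rangle\le Ce^{-s|x-y|/R_{loc}} .\tag{2.3}$$
This is the standard fractional-moment condition. It holds, for example, whenever $v_+-v_-$ is large enough [14].

Decoupling the attraction $-g\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$ gives, up to a constant, the energy
$$\mathcal E(u,\Delta)=\frac1g\sum_x\big(u_x^2+|\Delta_x|^2\big)-\frac12{\rm Tr}|H|,\qquad H=\begin{pmatrix}h+u&\Delta\\ \Delta^*&-h-u\end{pmatrix}.\tag{2.4}$$
We treat two theories together and label them by $\kappa$:

- **BCS theory, $\kappa=1$.** We put $u=0$ and minimize over $\Delta$.
- **HFB theory, $\kappa=2$.** We minimize over both $\Delta$ and the real Hartree potential $u$.

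Write $\int_\omega=\int_{-\infty}^\infty d\omega/2\pi$ and $G=(h+u-i\omega)^{-1}$. Then
$$\tfrac12{\rm Tr}|H|=\int_\omega\ln|\det(1+iH/\omega)| ,\tag{2.5}$$
and the Cauchy–Binet formula gives
$$|\det(H-i\omega)|=|\det G|^{-2}\,\Big|\sum_{|S|=|S'|}|\det G_{SS'}|^2\prod_{x\in S}\Delta_x\prod_{y\in S'}\Delta_y^*\Big| .$$
The sum runs over subsets of $\Lambda$. Thus replacing $\Delta$ by $|\Delta|$ does not raise the energy (cf. Ref. [15]). By a *ground state* we mean any minimizer with $\Delta\ge0$.

The stiffness is the response to a phase twist between opposite faces [16]. Let $\mathcal Q(\theta)$ be the term of second order in $\theta$ in $\mathcal E(u,\Delta e^{i\theta})$. Then
$$\rho_s=2L^{2-d}\min\{\mathcal Q(\theta):\ \theta_x=0\text{ for }x_1=1,\ \ \theta_x=1\text{ for }x_1=L\}.\tag{2.6}$$
This includes the full relaxation of the phase. The amplitude and the Hartree potential do not couple to $\theta$ in this order, because $\mathcal E$ is even under $\Delta\to\Delta^*$.

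**Main result.** *Under conditions (2.2) and (2.3) there are constants $g_0,C>0$ with the following property. For $0<g<g_0$, with probability tending to one as $L\to\infty$, every ground state satisfies*
$$g^{-\kappa/d}\,|\ln g|^{-C}\ \le\ \ln\frac1{\rho_s}\ \le\ g^{-\kappa/d}\,|\ln g|^{C}.\tag{2.7}$$

Throughout, $g$ is small. The positive constants $c,C$ depend only on $d$, $v_\pm$ and the constants in Eq. (2.3), and may change from line to line. The symbol $O(g^\infty)$ denotes a quantity smaller than any power of $g$, uniformly in $L$ and in the configuration. We shall use two logarithmic lengths,
$$m=\lceil\ln^2g\rceil,\qquad \ell=m^4 .$$

### B. Pair Kernel and Stability

In terms of Pauli matrices, $H=(h+u)\tau_3+\Delta\tau_1$. We put $w_x=u_x\tau_3+\Delta_x\tau_1$ and $a_x=V_x\tau_3+w_x$.

In a ground state $H$ has no zero mode. Indeed, a zero mode solves $(h+u\pm i\Delta)\psi=0$, and for $\Delta\ge0$ this forces $\Delta\psi=(h+u)\psi=0$. Adding a constant $\epsilon$ to $\Delta$ would then split the zero level linearly. The energy would acquire a term $-c|\epsilon|$, which is impossible at a minimum.

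Let $\mathcal G=(H-i\omega)^{-1}$. We denote its $2\times2$ blocks by $\mathcal G_{xy}$ and their operator norms by $|\mathcal G_{xy}|$. The self-consistency equation is
$$w_x=g\int_\omega\mathcal G_{xx}=\frac g2({\rm sgn}\,H)_{xx},\tag{2.8}$$
with a symmetric cutoff at large $\omega$. For $\kappa=1$ only its $\tau_1$ component is imposed. In both cases $|w_x|\le g/2$.

Since $H$ is real and anticommutes with $\tau_2$,
$$\mathcal G^*=\mathcal G^\dagger=-\tau_2\,\mathcal G\,\tau_2 .\tag{2.9}$$
Hence each block is a real combination of $i,\tau_1,\tau_2,\tau_3$. Matrices $X,Z$ of this form satisfy
$$XX^\dagger=|X|^2,\qquad -{\rm tr}\,XZ=|X|^2+|Z|^2-|X+Z^\dagger|^2 .\tag{2.10}$$

The central object is the symmetric, entrywise nonnegative pair kernel
$$P_{xy}=g\int_\omega|\mathcal G_{xy}|^2 .\tag{2.11}$$
From $[\tau_3,H]=2i\tau_2\Delta$ and Eq. (2.9) we get the Ward identity
$$[\tau_3,\mathcal G]=2i\tau_2Y,\qquad Y=\mathcal G^\dagger\Delta\,\mathcal G .\tag{2.12}$$
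It shows that $|Y_{xy}|\le|\mathcal G_{xy}|$. It also shows that the $\tau_1$ component of $\mathcal G_{xx}$ equals $F_x=\sum_y|\mathcal G_{xy}|^2\Delta_y$. The gap equation is therefore
$$\Delta_x=g\int_\omega F_x=\sum_yP_{xy}\Delta_y .\tag{2.13}$$

Now add a small imaginary part $if$ to $\Delta$. Expanding Eq. (2.5) and using Eq. (2.9), we find
$$\mathcal E(u,\Delta+if)-\mathcal E(u,\Delta)=g^{-1}\big(f,(1-P)f\big)+o(\|f\|^2).\tag{2.14}$$
Thus $P\le1$ as a quadratic form in every ground state.

More generally, a *stable solution* on a cube of $n$ sites is a pair $(u,\Delta\ge0)$ for which $H$ is invertible, Eq. (2.8) holds and $P\le1$. Since $\sum_{xy}P_{xy}=\frac g4{\rm Tr}|H|^{-1}$, a stable solution obeys
$$P_{xy}\le1,\qquad \|\mathcal G\|\le 4n/g .\tag{2.15}$$

At large frequencies
$$\mathcal G=i/\omega+H/\omega^2+O(|\omega|^{-3}).\tag{2.16}$$
Together with Eq. (2.13), this gives
$$P_{xy}\ge cg,\qquad \Delta_y\ge cg\,\Delta_x\qquad\text{for }x\sim y .\tag{2.17}$$

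### C. Phase Stiffness

Put $f=\Delta\theta$ in Eq. (2.14). The accompanying change of ${\rm Re}\,\Delta$ is of second order and does not contribute, by stationarity. Using Eq. (2.13) we obtain
$$\mathcal Q(\theta)=\frac1{2g}\sum_{x,y}\Delta_xP_{xy}\Delta_y\,(\theta_x-\theta_y)^2 .\tag{2.18}$$
So $\rho_s$ is exactly the conductivity of a network with nonnegative conductances.

This network has long bonds, and for the upper bound we need a local form of Eq. (2.18). Let $J=[\theta,H]$. Since $[\theta,\mathcal G]=-\mathcal GJ\mathcal G$,
$$\mathcal Q=\frac14\int_\omega\big\|\Delta^{1/2}\mathcal GJ\mathcal G\Delta^{1/2}\big\|_{HS}^2=\frac14\int_\omega{\rm Tr}\big[J^\dagger Y(\omega)JY(-\omega)\big].$$
Define $j_x=\max_{y\sim x}|\theta_x-\theta_y|$. Then $J=j^{1/2}J_0\,j^{1/2}$ with $\|J_0\|\le2d$, and the Schwarz inequality gives
$$\mathcal Q(\theta)\le2d^2\sum_{x,y}j_xj_y\int_\omega|Y_{xy}|^2 .\tag{2.19}$$

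## III. LOCALITY OF THE SELF-CONSISTENT FIELDS

### A. Nonresonant Sites and Shells

Let $B_z$ be the cube of radius $m$ around $z$. We call $z$ *nonresonant* if
$$\|h_{B_z}^{-1}\|\le g^{-1/3},\qquad |(h_{B_z}-i\omega)^{-1}_{zy}|\le g^{1/3}\tag{3.1}$$
for all real $\omega$ and all $y$ with $|y-z|=m$.

By Wegner's estimate (A1), the first condition fails with probability at most $Cm^dg^{1/3}$. The second is trivial for $|\omega|\ge g^{-1/3}$. For smaller $\omega$ take a grid of spacing $g$. By Eq. (2.3), all the required entries at the grid points are below $g^{1/3}/2$, except with probability $O(g^\infty)$. Given the first condition, they differ elsewhere from the nearest grid value by at most $g^{1/3}/2$. Thus a site is resonant with probability at most $g^{1/4}$.

These bounds survive any field with $|w_x|\le g/2$. The restriction of $H$ to $B_z$ has a gap of at least $g^{1/3}/2$. The entries of its Green's function $\mathcal G^{B_z}$ differ from those at $w=0$ by at most $g^{1/3}$. The geometric resolvent identity [17] then gives
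$$|\mathcal G_{zy}|\le|\mathcal G^{B_z}_{zy}|+2g^{1/3}\sum_{z'}|\mathcal G_{z'y}| ,\tag{3.2}$$
where $z'$ runs over the $O(m^{d-1})$ outer neighbors of $B_z$. The first term is absent if $y\notin B_z$.

Now fix a center and a number $j_0\in\{10,20,\dots,100\}$. Let $I_j$ be the cube of radius $(j_0+j)\ell$ about this center. We call the shell $I_9\setminus I_0$ *clear* if all its sites are nonresonant.

For a clear shell, any stable solution on a cube containing $I_{10}$, and any $z\in I_8\setminus I_1$, we have
$$\begin{aligned}&P_{zy}\le4g^{1/2}&&\text{for all }y,\\ &P_{zy}=O(g^\infty),\quad|\mathcal G_{zy}|\le O(g^\infty)\|\mathcal G\|&&\text{for }|y-z|\ge m^2 .\end{aligned}\tag{3.3}$$
To get the first line, take the $L^2(d\omega)$ norm of Eq. (3.2) and use $P_{z'y}\le1$. This gives $P_{zy}^{1/2}\le g^{1/3}+g^{1/4}$. To get the second, iterate Eq. (3.2) $m-1$ times, either in that norm or at fixed $\omega$. Each step gains a factor $g^{1/4}$.

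We shall use the following consequence twice. Let $R$ be a symmetric kernel, $0\le R_{xy}\le2$, which obeys the bounds on $P$ in Eq. (3.3) up to a factor 2. Let $0\le f\le C$ on $I_8$, let $j=3$ or $5$, and suppose that
$$f_x\le\sum_{y\in I_8}R_{xy}f_y+O(g^\infty)\qquad\text{for }x\in I_{j+2}\setminus I_{j-2}.\tag{3.4}$$
Then
$$f=O(g^\infty)\ \text{ on }I_{j+1}\setminus I_{j-1},\qquad \sum_{y\in I_8\setminus I_j}R_{xy}f_y=O(g^\infty)\ \text{ for }x\in I_j .\tag{3.5}$$

Indeed, Eqs. (3.3) and (3.4) give $f_x\le g^{1/3}\max_{|y-x|<m^2}f_y+O(g^\infty)$. Iterating this $m^2$ times proves the first statement. In the second, $f_y$ is negligible for $y\in I_{j+1}\setminus I_j$, and $R_{xy}$ is negligible for the remaining $y$.

### B. Comparison of Two Solutions

Take two stable solutions on cubes containing $I_{10}$, and let the shell be clear. Suppose that their potentials $V$ agree on $I_{10}$, except perhaps at one site $o$ within distance $\ell$ of the center. Outside $I_{10}$ the two systems may be entirely different.

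Write $\delta w=w^{(1)}-w^{(2)}$ and $\delta a=a^{(1)}-a^{(2)}$. Let $\chi$ be the indicator of $I_8$. For $x\in I_8$,
$$\mathcal G^{(1)}_{xx}-\mathcal G^{(2)}_{xx}=\big[\mathcal G^{(1)}(\chi H^{(2)}-H^{(1)}\chi)\,\mathcal G^{(2)}\big]_{xx}.$$
The middle factor equals $-\chi\,\delta a$ plus hopping terms across the boundary of $I_8$.

Integrate over $\omega$ and use Eq. (2.8). Each boundary term is at most $(P^{(1)}_{xy}P^{(2)}_{y'x})^{1/2}$, where $y\sim y'$ and one of these two sites is on the inner boundary of $I_8$. For $x\in I_7$ this is $O(g^\infty)$, by Eq. (3.3). Hence, on $I_7$,
$$|\delta w_x|\le\sum_{y\in I_8}R_{xy}|\delta a_y|+O(g^\infty),\qquad R=\tfrac12\big(P^{(1)}+P^{(2)}\big).$$

Since $\delta a=\delta w$ in the shell, Eq. (3.5) applies with $f=|\delta a|$ and $j=5$. We find that $\delta w=O(g^\infty)$ on $I_6\setminus I_4$. We also obtain a closed equation for $x\in I_5$:
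$$\delta w_x=-g\sum_{y\in I_5}\int_\omega\mathcal G^{(1)}_{xy}\,\delta a_y\,\mathcal G^{(2)}_{yx}+O(g^\infty),\tag{3.6}$$
and so
$$|\delta w_x|\le\sum_{y\in I_5}R_{xy}|\delta a_y|+O(g^\infty).\tag{3.7}$$
For $\kappa=1$ only the $\tau_1$ component of Eq. (3.6) holds, which is enough for Eq. (3.7). No spectral gap was assumed for either solution.

## IV. INSULATING REGIONS AND THE UPPER BOUND

### A. Probability of a Locally Stable Normal State

Let $D_x$ be the cube of radius $110\ell$ around $x$, with $n$ sites. We call $x$ *quiet* if both of the following hold:

1. At least one of the ten shells around $x$ is clear.
2. The isolated cube $D_x$ has a stable solution with $\Delta=0$ and $P\le1-g$.

This depends only on the potential in $D_x$. We shall show that
$$ {\rm Prob}(x\text{ is not quiet})\le g^\kappa m^C .\tag{4.1}$$
The ten shells are independent. The first condition therefore fails with probability at most $(C\ell^dg^{1/4})^{10}\le g^2$.

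For the second condition, let $\tilde\varepsilon_\alpha$ and $\tilde\psi_\alpha$ be the levels and eigenfunctions of $h_{D_x}+u$, with energies counted from the Fermi level. At $\Delta=0$,
$$(f,Pf)=g\sum_{\tilde\varepsilon_\alpha\tilde\varepsilon_\beta>0}\frac{(\tilde\psi_\alpha,f\tilde\psi_\beta)^2}{|\tilde\varepsilon_\alpha|+|\tilde\varepsilon_\beta|},\qquad \sum_{\alpha,\beta}(\tilde\psi_\alpha,f\tilde\psi_\beta)^2=\|f\|^2 .\tag{4.2}$$
For $\kappa=1$ this gives $P\le\frac12$ unless some level lies in $(-g,g)$. Equation (4.1) then follows from Eq. (A1).

For $\kappa=2$ we replace $V$ by $V-\mu$ and estimate the set of $\mu$ for which the second condition fails. Let $\varepsilon_1\le\dots\le\varepsilon_n$ be the levels of $h_{D_x}$. Let $\gamma_k$ be the distance from $\varepsilon_k$ to the nearest other level, or 1 if that distance is larger.

Denote by $\Pi_k(u)$ the projector on the $k$ lowest levels of $h_{D_x}+u$. If $\varepsilon_{k+1}-\varepsilon_k>g$, or if $k=0$ or $n$, it is continuous for $|u_y|\le g/2$. Brouwer's theorem then gives a solution $u^k$ of
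$$u_y=\tfrac g2\big[1-2\Pi_k(u)_{yy}\big].$$
This solves Eq. (2.8) whenever exactly $k$ levels of $h_{D_x}+u^k$ lie below $\mu$ and none lies at $\mu$. There are three cases.

**(a)** If $\mu$ is at least $2g$ from every level, such a solution exists and has $|\tilde\varepsilon_\alpha|\ge3g/2$. Hence $P\le\frac13$.

**(b)** If $|\mu-\varepsilon_k|<2g$ and $\gamma_k\le C_1g$, with $C_1$ a large constant, we discard $\mu$. This excludes a length $4g$.

**(c)** If $|\mu-\varepsilon_k|<2g$ and $\gamma_k>C_1g$, both $u^{k-1}$ and $u^k$ exist. Let $\psi$ be the $k$th eigenfunction of $h_{D_x}$, and let $M=\sum_y\psi_y^4\le1$. The field $u$ changes $\psi$, $\Pi_{k-1}$ and $\Pi_k$ by $O(g/\gamma_k)$ in norm. Therefore
$$u^{k-1}_y-u^k_y=g\psi_y^2+O(g^2/\gamma_k).$$
Let $e_0$ be the $k$th level in the field $u^{k-1}$, where it is empty. Let $e_2$ be the same level in the field $u^k$, where it is full. First-order perturbation theory gives
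$$e_0-e_2=gM+O(g^2/\gamma_k).\tag{4.3}$$
For $\mu<e_0$ we separate the term $\alpha=\beta=k$ in Eq. (4.2) and find
$$P\le\frac{g\,(M+Cg/\gamma_k)}{2(e_0-\mu)}+\frac{Cg}{\gamma_k}.$$
This is at most $1-g$ if $e_0-\mu\ge gM/2+C_2g^2/\gamma_k$. Here we choose $C_2$ large, and then $C_1\ge2C_2$.

In the same way, $u^k$ has $P\le1-g$ if $\mu-e_2\ge gM/2+C_2g^2/\gamma_k$. By Eq. (4.3), the terms $gM$ cancel in the length of the remaining interval. That length is $O(g^2/\gamma_k)$.

Altogether, the excluded values of $\mu$ have measure at most $C\sum_k\min(g,g^2/\gamma_k)$. By Eq. (A2), the mean of this quantity is at most $Cn^2g^2|\ln g|$. The shift inequality (A3) now gives Eq. (4.1).

### B. Decay of the Order Parameter

Let $x$ be quiet, with $D_x\subset\Lambda$. We compare a ground state of the whole sample with the normal solution on $D_x$, which we mark by the superscript $(2)$.

Now $R\le1-g/2$ as a form, and $\delta a=\delta w$. Multiplying Eq. (3.7) by $|\delta w_x|$ and summing shows that $\delta w=O(g^\infty)$ on $I_5$. Thus $\delta w=O(g^\infty)$ on all of $I_6$.

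Let $\Psi$ be any function on $\Lambda$, possibly matrix valued, and put $\Phi=(H-i\omega)\Psi$. Restrict $\Psi$ to $I_6$, apply $H^{(2)}-i\omega$, and invert this operator. The terms containing $\delta w$ and the boundary terms are negligible, by Eqs. (2.15) and (3.3). For $z\in I_5$ we get
$$\Psi_z=\sum_{y\in I_6}\mathcal G^{(2)}_{zy}\Phi_y+O(g^\infty)\max_{D_x}|\Psi| .\tag{4.4}$$
In particular, for every real $\omega$,
$$|\Psi_x|\le g^{-2}\max_{D_x}|\Phi|+\tfrac12\max_{D_x}|\Psi| .\tag{4.5}$$

First apply Eq. (4.4) to the rows of $\Psi=\mathcal G\Delta^{1/2}$. Their norms are $F_z^{1/2}$, so
$$F_z\le(1+g/2)\sum_{y\in I_6}|\mathcal G^{(2)}_{zy}|^2\Delta_y+O(g^\infty)\sum_{y\in D_x}F_y .$$
Integrate over $\omega$ and use Eq. (2.13). Let $f=\Delta/\max_{D_x}\Delta$ on $I_6$, and $f=0$ elsewhere. Then $f\le Rf+O(g^\infty)$ on $I_5$, where now $R=(1+g/2)P^{(2)}\le1-g/2$.

By Eq. (3.5) with $j=3$, this inequality closes on $I_3$. As before, it follows that $f=O(g^\infty)$ there. Hence
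$$\Delta_x\le O(g^\infty)\max_{D_x}\Delta\le\tfrac12\max_{D_x}\Delta .\tag{4.6}$$

Fix a length $r\gg\ell$. We call $x$ *deep* if it is more than $2r$ from the boundary of $\Lambda$ and all sites within distance $r$ of it are quiet. Put $k=\lfloor r/220\ell\rfloor$. For a deep site, iteration of Eq. (4.6) gives
$$\Delta_z\le2^{-k}g\qquad\text{for }|z-x|\le r/2 .\tag{4.7}$$

Next apply Eq. (4.5) to the columns of $Y$, which obey $(H+i\omega)Y=\Delta\mathcal G$. We iterate $k$ times and use Eq. (4.7) and $|Y_{zy}|\le|\mathcal G_{zy}|$. The result, for deep $x$ and all $y$, is
$$|Y_{xy}|\le\epsilon\max_{|z-x|\le r}|\mathcal G_{zy}|,\qquad \epsilon=3\cdot2^{-k}/g .\tag{4.8}$$

Insert this in Eq. (2.19) for the terms in which $x$ or $y$ is deep. For the other terms use $|Y_{xy}|\le|\mathcal G_{xy}|$. Since $\|P\|\le1$, we obtain
$$\mathcal Q(\theta)\le\frac Cg\Big[\epsilon^2r^d\sum_xj_x^2+\sum_{x\ \rm not\ deep}j_x^2\Big].\tag{4.9}$$

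### C. Upper Bound for the Stiffness

Extend the random potential to $\mathbb Z^d$ and take $r=\lfloor g^{-\kappa/d}m^{-C}\rfloor$. By Eq. (4.1), we can choose $C$ so that a cube of side $5r$ contains a non-quiet site with probability at most $m^{-2}$.

Consider the connected components of the set of sites within distance $r+1$ of a non-quiet site. Divide the lattice into cells of side $r$. A cell meets this set with probability at most $m^{-2}$, and these events are independent for cells more than a fixed number of cells apart. By the Peierls count of paths, the diameter of the component containing a given site has an exponential tail on the scale $r$.

On each component let $\vartheta$ equal the smallest coordinate $x_1$ found in it. Elsewhere let $\vartheta_x=x_1$. The field $j(\vartheta)$ is stationary and has $\langle j_x^2\rangle\le Cr^2$. It vanishes within distance $r$ of every non-quiet site.

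As a trial phase take $\theta=2\vartheta/L-\frac12$, truncated to the interval $[0,1]$. With probability tending to one, every component meeting $\Lambda$ has diameter below $L/4$. Then $\theta$ satisfies the boundary conditions in Eq. (2.6).

By the ergodic theorem, the first sum in Eq. (4.9) is at most $Cr^2L^{d-2}$. The second comes only from the boundary layer of width $2r$, and is $o(L^{d-2})$. Therefore, for large $L$,
$$\rho_s\le Cg^{-1}\epsilon^2r^{d+2}+o(1)\le e^{-cr/\ell}.\tag{4.10}$$
This is the left inequality in Eq. (2.7).

## V. SUPERCONDUCTING DROPS AND THE LOWER BOUND

### A. A Single Resonant Level

Take the shell with $j_0=10$, and put $B=I_{10}\subset\Lambda$, $I=I_5$ and $n=|I|$. We call $B$ *active* if every ground state has $\max_I\Delta>g^3$, whatever the potential outside $B$. This event depends only on the potential in $B$, so disjoint cubes are active independently. We shall show that
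$${\rm Prob}(B\text{ is active})\ge g^\kappa m^{-C}.\tag{5.1}$$

In the Appendix we find a site $o$, at bounded distance from the center, and an event of probability at least $c$ which does not involve $V_o$. On this event:

1. The shell is clear.
2. For a certain value $V_o=v^*$, the operator $h_I$ has a simple zero level with eigenfunction $\psi$, and $\psi_o^2\ge cn^{-4}$. All other levels are at least $n^{-2}$ from zero.
3. The value $v^*$ lies in $[v_-,v_+]$ and is at least $n^{-3}$ from $v_-$, $v_+$ and $0$.

Fix the other potentials in $B$, and let $V_o=v$ with $|v-v^*|\le g^{1/2}$. Suppose that, for some potential outside $B$, a ground state has $\Delta\le g^3$ on $I$.

With $u$ taken from this state, the operator $h_I+u$ has exactly one level near zero,
$$\tilde\varepsilon=(v-v^*)\psi_o^2+O(gn^2).\tag{5.2}$$
Its spectral projectors, on this level and on the levels above and below it, differ from those at $v=v^*$, $u=0$ by $O(g^{1/2}n^2)$. This is much less than $\psi_o^2$.

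Let $\tilde G=(h_I+u-i\omega)^{-1}$. The resolvent identity and Eq. (3.3) bound its difference from the electron component of $\mathcal G$:
$$|\mathcal G^{11}_{oo}-\tilde G_{oo}|\le2g^3/\omega^2 .\tag{5.3}$$
Put $\omega_1=\max(|\tilde\varepsilon|,g^2)$. For $\omega_1\le\omega\le2\omega_1$ we have ${\rm Im}\,\tilde G_{oo}\ge c\psi_o^2/\omega_1$, while the error in Eq. (5.3) is at most $2g/\omega_1$. Hence $1\ge P_{oo}\ge cg\psi_o^4/\omega_1$. This forces $\omega_1>g^2$, and so
$$|\tilde\varepsilon|\ge cg\,\psi_o^4 .\tag{5.4}$$

For $\kappa=1$ we have $u=0$ and $|\tilde\varepsilon|\le|v-v^*|$. Thus $B$ is active for all $v$ with $|v-v^*|<cg\psi_o^4$. This proves Eq. (5.1) in that case.

### B. Absence of Jumps in the Hartree Potential

For $\kappa=2$ the Hartree potential itself moves the level by an amount of order $g$, so Eq. (5.4) is not enough. We must show that the level cannot pass from empty to full without pairing.

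First we compute $u_o$ from Eq. (2.8). For $|\omega|>g^2$ we use Eq. (5.3). For $|\omega|<g^2$ the integral of $|\mathcal G_{oo}|$ is $O(g^{1/2})$, by the Schwarz inequality and $P_{oo}\le1$. The integral of $|\tilde G_{oo}|$ over this range is smaller still, by Eq. (5.4). Hence
$$u_o=\tfrac g2\big[s_0+\psi_o^2\,{\rm sgn}\,\tilde\varepsilon+O(g^{1/2}n^2)\big],\tag{5.5}$$
where $s_0$ depends only on the fixed potentials.

Now take two such ground states, at $v=v_1$ and $v=v_2$, with opposite signs of $\tilde\varepsilon$. Their potentials outside $B$ may differ. Suppose that $\delta v=v_1-v_2$ satisfies $|\delta v|\le g^2$.

Write $\delta a_x=f_xe_x$, where $f_x\ge0$ and $e_x$ is a real combination of $\tau_1$ and $\tau_3$ with $e_x^2=1$. By Eq. (5.5),
$$f_o\ge g\psi_o^2/2,\qquad e_o=\pm\tau_3+O(g^{3/2}).\tag{5.6}$$

Multiply Eq. (3.6) by $\delta a_x$, take half the trace, and sum over $x\in I$. The left side is at least $\|f\|^2-|\delta v|f_o$. On the right we use Eq. (2.10) with $X=e_x\mathcal G^{(1)}_{xy}e_y$ and $Z=\mathcal G^{(2)}_{yx}$. This gives
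$$\|f\|^2-|\delta v|f_o\le\tfrac12\big(f,(P^{(1)}+P^{(2)})f\big)-\frac g2\sum_{x,y\in I}f_xf_y\int_\omega\big|e_x\mathcal G^{(1)}_{xy}e_y+(\mathcal G^{(2)}_{yx})^\dagger\big|^2+O(g^\infty).\tag{5.7}$$
The completion of the square is in the spirit of Lieb's spin reflection positivity [15,18].

Both states are stable, so the first term on the right is at most $\|f\|^2$. Every term in the double sum is nonnegative. Keeping only $x=y=o$, we get
$$\frac g2f_o^2\int_\omega\big|e_o\mathcal G^{(1)}_{oo}e_o+(\mathcal G^{(2)}_{oo})^\dagger\big|^2\le|\delta v|f_o+O(g^\infty).\tag{5.8}$$

By Eq. (2.16), the matrix under the integral is $(e_oa_o^{(1)}e_o+a_o^{(2)})/\omega^2+O(|\omega|^{-3})$. The component of the numerator along $e_o$ is $\beta=\pm2v^*+O(g^{1/2})$, so $|\beta|\ge n^{-3}$. The frequencies $\omega>C/|\beta|$ therefore contribute at least $c|\beta|^5$. Together with Eq. (5.6), this yields
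$$|\delta v|\ge cg^2\psi_o^2|\beta|^5\ge g^2m^{-C}.\tag{5.9}$$
The final bound also holds trivially if $|\delta v|>g^2$.

Let $S_\pm$ be the sets of $v\in[v^*-g^{1/2},v^*+g^{1/2}]$ for which a ground state with $\max_I\Delta\le g^3$ and $\pm\tilde\varepsilon>0$ occurs for some outside potential. At all other points of this interval $B$ is active.

If $S_+$ and $S_-$ are both nonempty, Eq. (5.9) shows that they are at least $g^2m^{-C}$ apart. An interval of this length then belongs to neither. If one of them is empty, Eq. (5.2) shows that the other misses an interval of length $g^{1/2}/2$ at one end. In either case Eq. (5.1) follows.

### C. Percolation of Drops

Divide $\Lambda$ into cells of side $r=\lceil g^{-\kappa/d}m^C\rceil$, and pack each cell with disjoint cubes $B$. Call a cell open if one of its cubes is active. By Eq. (5.1), for large enough $C$ the cells are open independently, each with probability at least $1-m^{-2}$.

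Every site within distance $r$ of an open cell is at most $2dr$ lattice steps from a site with $\Delta>g^3$. By Eq. (2.17), at all such sites
$$\Delta_x\ge e^{-Cr|\ln g|}.\tag{5.10}$$
The nearest-neighbor conductances in Eq. (2.18) obey a bound of the same form there.

Let $K=\lfloor L/r\rfloor$, and consider a two-dimensional layer of $K\times K$ cells containing the direction $x_1$. It has at least $K/2$ disjoint open crossings, except with probability $e^{-cK}$ [19]. Indeed, by Menger's theorem, fewer crossings would require a transverse chain of at least $K$ touching cells, more than half of them closed. The Peierls count bounds the probability of such a chain.

The $K^{d-2}$ layers thus give at least $K^{d-1}/2$ disjoint lattice paths between the two faces. Their total length is at most $L^d$. We drop all other terms in Eq. (2.18), which can only lower it. The paths then act as resistors in parallel, and the Schwarz inequality gives
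$$\rho_s\ge cL^{2-d}\,\frac{K^{2d-2}}{L^d}\,e^{-Cr|\ln g|}\ge e^{-C'r|\ln g|}.\tag{5.11}$$
This is the right inequality in Eq. (2.7), and completes the proof.

## VI. STATISTICAL FLUCTUATIONS OF THE ORDER PARAMETER

The same estimates describe the distribution of $\Delta_x$ over the sample. The events used above have a finite range of dependence, so the law of large numbers applies to them. The following statements hold with probability tending to one as $L\to\infty$.

1. The fraction of sites with $\Delta_x>g^3$ lies between $g^\kappa|\ln g|^{-C}$ and $g^\kappa|\ln g|^{C}$. The lower bound follows from Eq. (5.1), and the upper bound from Eqs. (4.1) and (4.6).

2. At all but a fraction $1/m$ of the sites,
$$g^{-\kappa/d}|\ln g|^{-C}\le\ln(1/\Delta_x)\le g^{-\kappa/d}|\ln g|^{C}.\tag{6.1}$$
This follows from Eq. (4.7) for deep sites and from Eq. (5.10) for open cells.

3. The spatial averages satisfy
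$$\overline{\Delta^2}\big/\,\overline{\Delta}^{\,2}\ge g^{-\kappa}|\ln g|^{-C}.\tag{6.2}$$
Indeed, Eqs. (4.1) and (4.6) and the Schwarz inequality give $\overline\Delta\le(g^\kappa m^C\,\overline{\Delta^2})^{1/2}+O(g^\infty)$. The last term is negligible, because $\overline\Delta\ge g^{3+\kappa}m^{-C}$ by statement 1.

Thus the mean order parameter lies between two powers of $g$, while the typical one is a stretched exponential. The stiffness follows the typical value. This is why it cannot be found from an averaged gap equation.

## VII. CONCLUSION

Within mean-field theory, the criterion (1.1) limits the validity of the self-averaging description. In the weak-coupling limit beyond it, the stiffness is given by Eq. (2.7). This law holds at every localized Fermi level inside the spectrum, although its constants depend on $R_{loc}$. The Hartree potential doubles the exponent, so it cannot be omitted even for qualitative purposes.

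Several problems remain unsolved. We have not determined the power of the logarithm or the prefactor in Eq. (2.7), nor the crossover to the region (1.1). Most important, Eq. (2.7) is a statement about the functional (2.4). For the exact Hubbard ground state, quantum fluctuations are expected to destroy phase coherence in this limit [3,7,10], and we make no claim about that transition. Our result gives the bare stiffness on which those fluctuations act.

## APPENDIX: ESTIMATES FOR THE NONINTERACTING PROBLEM

### 1. Level Counting

Consider any set of $n$ sites with independent potentials of bounded density. Let $\mathcal N(A)$ be the number of levels in an interval $A$. Wegner's estimate [20] and Minami's estimate [21] state that
$$\langle\mathcal N(A)\rangle\le Cn|A|,\qquad \langle\mathcal N(A)[\mathcal N(A)-1]\rangle\le C(n|A|)^2 .\tag{A1}$$
Covering the spectrum by $O(1/\gamma)$ overlapping intervals of length $2\gamma$, we see that the mean number of levels with $\gamma_k\le\gamma<1$ is at most $Cn^2\gamma$. Integration over $\gamma$ gives
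$$\Big\langle\sum_k\min(g,g^2/\gamma_k)\Big\rangle\le Cn^2g^2|\ln g| .\tag{A2}$$

### 2. Shift of the Fermi Level

Let $\mathcal A$ be a set of potentials on $n$ sites. Let $\langle\cdots\rangle'$ be the average over potentials uniform on $[v_--1/n,\,v_++1/n]$.

For $|\mu|\le1/n$, a shift by $\mu$ maps the original box of potentials into the enlarged one. The ratio of their volumes is bounded independently of $n$. Averaging over $\mu$, we get
$${\rm Prob}(\mathcal A)\le Cn\,\Big\langle\big|\{\mu:\ |\mu|\le1/n,\ V-\mu\in\mathcal A\}\big|\Big\rangle' .\tag{A3}$$
Equations (A1) and (A2) also hold for the primed average.

### 3. A Level at the Fermi Energy

We now construct the event used in Sec. V A. The first step follows Wegner's argument for the positivity of the density of states [20].

Take a central block of $I$ with fixed side $n_0$. Compare two configurations which agree outside it. In the first, all potentials in the block lie within a small fixed $\delta$ of $v_-$. In the second, they lie within $\delta$ of $v_+$.

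By Eq. (2.2), the numbers of negative levels of the isolated block then differ by at least $cn_0^d$. The coupling to the rest of $I$ has rank $O(n_0^{d-1})$. So for large $n_0$ the numbers of negative levels of $h_I$ also differ.

Resampling the block therefore changes this number with probability at least $c$. Resample its sites one at a time. For some site $o$, resampling $V_o$ alone must change the number with probability at least $c/n_0^d$.

Let $h'$ be the restriction of $h$ to $I\setminus\{o\}$, and let $\phi$ be the indicator of the neighbors of $o$. Then
$$\det h_I=(V_o-v^*)\det h',\qquad v^*=(\phi,h'^{-1}\phi).$$
The number of negative levels can change only when $V_o$ crosses $v^*$. Hence ${\rm Prob}(v_-\le v^*\le v_+)\ge c$.

From this event we remove three others. None of them involves $V_o$, and each has probability tending to zero with $g$:

- The shell is not clear. This has probability at most $C\ell^dg^{1/4}$.
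- $\|h'^{-1}\|>n^2$. By Eq. (A1), this has probability at most $C/n$.
- $v^*$ is within $n^{-3}$ of $v_-$, $v_+$ or $0$. Under the shift $V\to V-\mu$, the function $v^*$ has at most $n$ poles, and between them its slope is $\|(h'-\mu)^{-1}\phi\|^2\ge c$. By Eq. (A3), this event has probability at most $C/n$.

At $V_o=v^*$ the zero mode is proportional to $(1,h'^{-1}\phi)$, so $\psi_o^2\ge(1+2dn^4)^{-1}$. The levels of $h_I$ interlace those of $h'$. All other levels are therefore at least $n^{-2}$ from zero, as required.
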